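# Compact Hermitian manifolds with flat or Kähler-like Levi-Civita connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the compact Hermitian manifolds whose Riemannian curvature tensor has the Kähler symmetries. The universal cover of such a manifold is a Riemannian product of a Kähler manifold $B$, a Euclidean space and compact hyperkähler manifolds. The complex structure on the last factors depends holomorphically on the point of $B$. As a consequence we determine all orthogonal complex structures on all flat tori, which was known only up to complex dimension three. We also prove that a compact Hermitian manifold with vanishing Riemannian holomorphic bisectional curvature is flat.

## 1. Introduction

A Hermitian manifold $(M^n,g,J)$ has three standard connections: Chern, Strominger–Bismut and Levi-Civita. For each of them, the space form problem discussed by Chen and Zheng [CZ] has two parts. One is to decide whether constant holomorphic sectional curvature forces a compact manifold to be Kähler or flat. The other is to classify the flat manifolds.

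The compact flat manifolds were classified by Boothby [Bo] for the Chern connection and by Wang–Yang–Zheng [WYZ] for the Bismut connection. For the Levi-Civita connection, Borisov–Salamon–Viaclovsky [BSV] gave non-Kähler examples in every dimension $n\ge3$, and Khan–Yang–Zheng [KYZ] solved the case $n=3$. The case $n\ge4$ is stated as an open problem in [CZ, §1].

We solve this problem as a special case of a more general one. Let $\nabla$ be the Levi-Civita connection and $R$ its curvature. Call $g$ **Kähler-like** if it satisfies Gray's identity [G]
$$R(X,Y)J=JR(X,Y).$$
This says that $R$ has all the symmetries of a Kähler curvature tensor. Compact Kähler-like manifolds are known to be balanced, hence Kähler when $n=2$; see Yang–Zheng [YZ]. Invariant metrics on certain nilmanifolds and solvmanifolds were treated in [ZZ, AOUV]. The analogous condition is understood for the Bismut connection [BPT], and for the Gauduchon connections other than those of Chern and Bismut [LS]. To my knowledge, no general classification was known for the Levi-Civita connection in any dimension $n\ge3$.

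### Twisted products

For a connected Riemannian manifold $F$, let $\mathcal Z(F)$ be the space of parallel orthogonal complex structures on $F$. Its complex structure at $I$ is $\dot I\mapsto I\dot I$. Let $(B,J_B)$ be Kähler and let $\phi:B\to\mathcal Z(F)$ be smooth. On the Riemannian product $B\times F$ put
$$J_{(b,y)}=J_B\oplus\phi(b).$$
Then $\nabla_XJ=0\oplus d\phi(X_B)$. The integrability condition $\nabla_{JX}J=J\nabla_XJ$ therefore holds exactly when $\phi$ is holomorphic. In that case we denote the Hermitian manifold by $B\times_\phi F$.

This is the classical pull-back of a twistor family, used for flat $F$ in [BSV]. The manifold $B\times_\phi F$ is always Kähler-like, and it is Kähler exactly when $\phi$ is constant. Our main theorem says that there are no other compact examples. All manifolds are assumed connected.

**Theorem A.** *A compact Hermitian manifold is Kähler-like if and only if its universal cover is holomorphically isometric to $B\times_\phi F$, where*

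- *$B$ is a complete simply connected Kähler manifold;*
- *$F=\mathbb R^{2m}\times F_1\times\dots\times F_r$ with $m,r\ge0$, and each $F_i$ is a compact simply connected irreducible hyperkähler manifold;*
- *$\phi:B\to\mathcal Z(F)=O(2m)/U(m)\times(\mathbb{CP}^1)^r$ is holomorphic.*

In particular, a compact Kähler-like manifold is Kähler if its universal cover is irreducible, or if its Ricci tensor has real nullity less than four at one point.

By Bieberbach's theorem, every compact flat Hermitian manifold is a finite quotient of a flat torus with an orthogonal complex structure. The next theorem lists these structures.

**Theorem B.** *The orthogonal complex structures on a flat torus $\mathbb R^{2n}/\Lambda$ correspond bijectively, by $J=J_B\oplus\phi$, to the following data:*

1. *an even-dimensional subspace $F\subset\mathbb R^{2n}$ spanned by vectors of $\Lambda$;*
2. *a constant orthogonal complex structure $J_B$ on $B=F^\perp$;*
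3. *a finite holomorphic map $\phi$ from the complex torus $A=B/\mathrm{pr}_B(\Lambda)$ to $\mathcal Z(F)$.*

*The torus $A$ is necessarily an abelian variety. The structure is Kähler exactly when $A$ is a point.*

For $n=3$, the non-Kähler structures come from maps of an elliptic curve to $\mathbb{CP}^1$, as in [BSV, KYZ]. For $n=4$, they come from maps of an elliptic curve to $\mathbb{CP}^3$. For $n=5$, they come from maps of an elliptic curve to the six-dimensional quadric, or of an abelian surface to $\mathbb{CP}^3$.

The flatness assumption can be weakened.

**Theorem C.** *If a compact Hermitian manifold satisfies $\langle R(X,JX)JY,Y\rangle=0$ for all $X,Y$, then it is flat.*

**Corollary D.** *Let $M$ be compact, Kähler-like and not Kähler. Then neither its Chern nor its Bismut holomorphic sectional curvature is pointwise constant. Its Levi-Civita holomorphic sectional curvature is pointwise constant if and only if $M$ is flat.*

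We do not settle the first part of the space form problem in general. For surfaces see [ADM, CZ]. For the Chern connection, Qin and Tian have proved Kählerness for negative constants [QT2] and found non-flat examples with constant zero for $n\ge7$ [QT1]. For the other two connections, the conjectures in [CZ] remain open for $n\ge3$ as far as I know.

The proof of Theorem A starts from an integral identity showing that $J$ is parallel in every direction in the image of $\nabla J$. These directions form a totally geodesic foliation with Ricci-flat leaves. Using Liouville theorems on the leaves and a finite measure, we enlarge this foliation step by step until it is parallel.

## 2. An integral identity

Extend $g=\langle\,,\rangle$ and $R$ complex-linearly, with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Put $V=T^{1,0}M$. Integrability of $J$ means that $\nabla_uv\in V$ for all sections $u,v$ of $V$.

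Decompose $\nabla$ with respect to $V\oplus\bar V$:
$$\nabla=D+\sigma+\bar\sigma,\qquad \sigma_X\bar v=(\nabla_X\bar v)^{1,0}.$$
Here $D$ is a metric connection preserving $V$ and $\bar V$, and $\sigma$ is a $(1,0)$-form with values in the skew-symmetric maps $\bar V\to V$. We have $\nabla J=2i(\bar\sigma-\sigma)$. The $\mathrm{Hom}(\bar V,V)$-block of $R$ is $d^D\sigma$, and the $\mathrm{End}(V)$-block is $R^D+\sigma\wedge\bar\sigma$.

In a unitary frame $e_i$ of $V$, summing over repeated indices, set
$$S_p^{ab}=\langle\sigma_{e_p}\bar e_a,\bar e_b\rangle,\qquad Q_p^{mab}=S_p^{mr}S_r^{ab},\qquad N_p^{mab}=\langle R(\bar e_m,e_p)\bar e_a,\bar e_b\rangle .$$
We write $(\,,)$ for the Hermitian product of tensors.

**Lemma 1.** *Suppose $M$ is compact and $\langle R(u,v)\bar a,\bar b\rangle=0$ for all $u,v,a,b\in V$. Then $S_i^{ai}=0$ and*
$$\int_M|Q|^2=\int_M(Q,N).$$

*Proof.* Choose a frame with $De_i=0$ at a given point. At that point $[e_p,e_q]=0$ and $[\bar e_m,e_p]^{1,0}=-S_p^{mr}e_r$. Evaluating $d^D\sigma$ on $(e_q,e_p)$ and on $(\bar e_m,e_p)$ gives
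$$D_qS_p^{ab}=D_pS_q^{ab},\qquad D_{\bar m}S_p^{ab}=N_p^{mab}-Q_p^{mab}.\tag{1}$$

Put $\eta^a=S_i^{ai}$. The Riemannian divergence of $Y=Y^ie_i$ is
$$\operatorname{div}Y=\langle\nabla_{e_i}Y,\bar e_i\rangle+\langle\nabla_{\bar e_i}Y,e_i\rangle=D_iY^i+Y^a\overline{\eta^a}.$$
By (1) and skew-symmetry, $D_a\eta^a=D_aS_i^{ai}=0$. Hence $\operatorname{div}\eta=|\eta|^2$, and integration gives $\eta=0$. This is the known balancedness. By (1) again,
$$D_mS_p^{mr}=D_pS_m^{mr}=0.$$

Now take $Y^m=S_p^{mr}S_r^{ab}\overline{S_p^{ab}}$ and compute $D_mY^m$. The derivative of the first factor vanishes by the last formula. The derivative of the second factor contributes zero, because $D_mS_r^{ab}$ is symmetric in $m,r$ while $S_p^{mr}$ is skew. Thus $\operatorname{div}Y=(Q,N-Q)$, and we integrate. ∎

In §§3–5, $M$ is compact, Kähler-like and not Kähler. Then $N=0$, so Lemma 1 gives $Q=0$. In other words,
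$$\sigma_x=0\quad\text{whenever }x=\sigma_u\bar v.\tag{2}$$
This is a counterpart of the Jacobi identity proved by Lin and Ren [LR] for Chern Kähler-like metrics.

The Kähler-like condition, the pair symmetry of $R$ and the first Bianchi identity also give, for $u,v,w\in V$,
$$d^D\sigma=0,\qquad R|_V=R^D+\sigma\wedge\bar\sigma,\qquad R(u,v)=0,\qquad R(u,\bar w)v=R(v,\bar w)u.\tag{3}$$

## 3. The foliation along which $J$ is parallel

By (3), $R^D$ has type $(1,1)$. So $D^{0,1}$ defines holomorphic structures on $V$ and $\bar V$, and $\sigma$ is a holomorphic one-form with values in $\mathrm{Hom}(\bar V,V)$.

Let $k\ge1$ be the maximal rank of the map $u\mapsto\sigma_u$. It is attained on the complement $U$ of a proper analytic subset. On $U$ put
$$K=\{u\in V:\sigma_u=0\}.$$
This is a holomorphic distribution, and it is involutive because $d^D\sigma=0$. Its leaves, the *$K$-leaves*, are locally the fibres of a holomorphic submersion $z=(z^1,\dots,z^k)$. We regard $dz$ as a column vector. Its kernel in $TM\otimes\mathbb C$ is $K\oplus\bar V$. Along $K$-leaves we have $\nabla=D$.

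We record three facts.

**(a)** If a bundle-valued form $\sum\psi_\alpha dz^\alpha$ is covariantly closed, then each $\psi_\alpha$ is parallel in all directions of $K\oplus\bar V$. To see this, contract $\sum D\psi_\alpha\wedge dz^\alpha=0$ with such a direction. In particular this applies to $\sigma=\sum\sigma_\alpha dz^\alpha$.

**(b)** $D^{0,1}$ preserves $K$. Indeed, for a section $u$ of $K$,
$$D_{\bar w}u=[\bar w,u]^{1,0}+\sigma_u\bar w=[\bar w,u]^{1,0}\in K.$$

**(c)** The Hessian $\Theta=\nabla dz$ has type $(2,0)$. Indeed, $\Theta(X,\bar w)=-dz(\sigma_X\bar w)=0$ by (2).

The normal bundle $E=V/K$ has the flat Bott connection along $K$-leaves. A section $\xi$ is Bott-parallel when $dz(\xi)$ is locally constant.

There are two Hermitian metrics on $E$: the quotient metric $g_E$, and $b(u,v)=(\sigma_u,\sigma_v)$. By (a), $b$ is Bott-parallel. Define
$$h=\operatorname{tr}_b g_E\in C^\infty(U).$$
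As a form on $V$, $b$ is smooth on all of $M$, and $h$ is the sum of the reciprocals of its $k$ nonzero eigenvalues. Hence
$$\{h\le c\}\text{ is a compact subset of }U\text{ for every }c.\tag{4}$$

Let $\beta$ and $\omega$ be the $(1,1)$-forms of $b$ and $g$, and put
$$\mu=\beta^k\wedge\omega^{n-k}.$$
This is a volume form on $U$. It has finite total mass because it is smooth on $M$. In a foliation chart it is the product of a volume form in the variables $z$ with the Riemannian volume of the leaves. So the $\mu$-divergence of a vector field tangent to the $K$-leaves equals its divergence along those leaves.

## 4. The main step

**Definition.** Let $U'\subset U$ be a connected open union of $K$-leaves. A smooth complex subbundle $W\subset V|_{U'}$ is *admissible* if:

- **(A1)** $\operatorname{im}\sigma_u\subset W\subset K$ for all $u\in V$;
- **(A2)** $D_Y$ preserves $W$ for all $Y\in K\oplus\bar V$;
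- **(A3)** $\operatorname{tr}\big(R(x,\bar y)|_W\big)=0$ for all $x,y\in W$.

By (A1) and (A2), the underlying real distribution $W_{\mathbb R}$ is tangent to the $K$-leaves and $\nabla$-parallel along them. It therefore defines a foliation by totally geodesic Kähler submanifolds, the *$W$-leaves*. Condition (A3) says that these leaves are Ricci-flat.

**Proposition 2.** *If $W$ is admissible, then $D_Yx\in K$ for every section $x$ of $W$ and every $Y$. Moreover, all curvature operators $R^D(X,Y)$ preserve $W$.*

We use three standard results about a complete $d$-dimensional Riemannian manifold with nonnegative Ricci curvature.

- Bounded harmonic functions are constant [Y].
- A smooth function that is bounded below satisfies $\sup\Delta f\ge0$, by the Omori–Yau principle [Y].
- A positive solution of the heat equation for $t>0$ satisfies $|\nabla u|^2/u^2-u_t/u\le d/(2t)$ [LY].

**Lemma 3.** *Let $L$ be a complete Ricci-flat Kähler manifold of real dimension $d$. Let $f>0$ be a function whose Hessian has zero $(2,0)$-part. Then $\lambda=\Delta f$ is a nonnegative constant, and*
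$$|\nabla f|^2\le2(d+1)\lambda f.$$

*Proof.* Since $L$ is Ricci-flat, $f_{j\bar j i}=f_{ji\bar j}=0$. So $\lambda$ is constant, and $\lambda\ge0$ by the Omori–Yau principle. Apply the Li–Yau inequality to $u=f+\lambda t$. If $\lambda>0$, evaluate it at a point $p$ and at time $t=f(p)/\lambda$. If $\lambda=0$, let $t\to\infty$. ∎

*Proof of Proposition 2.* Throughout, $x$ and $y$ denote sections of $W$.

**Step 1. The $W$-leaves are complete.** We use Jacobi fields, as for nullity foliations (compare [F]).

Let $\gamma:\mathbb R\to M$ be a geodesic such that $\gamma([0,l))$ lies in a $W$-leaf, with $l<\infty$. Choose real vectors $Y_1,\dots,Y_k$ at $\gamma(0)$ whose $(1,0)$-parts give a $b$-unitary basis of $E$. Extend each $Y_j$ to a Jacobi field by varying $\gamma$ through geodesics initially tangent to $W_{\mathbb R}$.

On each compact subinterval of $[0,l)$, the nearby geodesics lie in $W$-leaves, hence in $K$-leaves. So $dz(Y_j(t))$ is locally constant, and the $Y_j(t)$ still give a $b$-unitary basis. Therefore
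$$h(\gamma(t))\le\sum_j|Y_j(t)|^2\qquad(0\le t<l).$$
The right side is bounded, since Jacobi fields are defined for all $t$. By (4), $\gamma(l)\in U$.

A foliation chart at $\gamma(l)$ shows that this point is on the same $K$-leaf as $\gamma(0)$. Hence it belongs to $U'$. By continuity $\gamma'(l)\in W_{\mathbb R}$, so $\gamma$ continues in its $W$-leaf.

**Step 2. The coefficients of $g_E$ have zero $(2,0)$-Hessian on $W$-leaves.**

For $u\in K$ we have $\Theta(u,x)=-dz(\nabla_ux)=0$. Together with (c), this gives a matrix-valued $(1,0)$-form $C$ on the $W$-leaves such that
$$\nabla_xdz=-C(x)\,dz,\qquad\nabla_xd\bar z=0.\tag{5}$$
Since $\Theta$ is symmetric,
$$dz(\nabla_ux)=C(x)\,dz(u)\qquad(u\in V).\tag{6}$$

Differentiate $\Theta(x,y)=0$ in a direction $u\in V$. Using (5) and (6), we get
$$(\nabla_u\Theta)(x,y)=\big(C(y)C(x)+C(x)C(y)\big)dz(u).$$
Because $R(u,x)=0$, the left side equals $(\nabla_x\Theta)(y,u)$. By (5), this is
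$$\big(-(\nabla_xC)(y)+C(y)C(x)\big)dz(u).$$
Thus $(\nabla_xC)(y)=-C(x)C(y)$.

Let $G$ be the inverse of the matrix $(\langle dz^\alpha,d\bar z^\beta\rangle)$, so that $g_E(\xi,\xi)=dz(\xi)^*\,G\,dz(\xi)$. By (5), $x(G)=G\,C(x)$. Hence
$$\nabla^2_{x,y}G=G\,C(x)C(y)+G\,(\nabla_xC)(y)=0.$$

**Step 3. $C=0$.**

Let $\tilde L$ be the universal cover of a $W$-leaf $L$. Let $\xi_1,\dots,\xi_k$ be any Bott-parallel $b$-unitary frame of $E$ over $\tilde L$. By Steps 1 and 2, Lemma 3 applies to each $f_j=g_E(\xi_j,\xi_j)$ and to their sum $h$.

Let $Y$ be the gradient of $h$ along the $W$-leaves, and let $\lambda$ be its Laplacian along them. Both are smooth on $U'$. On each leaf, $\lambda$ is a nonnegative constant and $|Y|^2\le2(d+1)\lambda h$. So $\sqrt h$ is Lipschitz on each leaf, and $Y$ has at most linear growth there. The leaves are complete, so $Y$ generates a flow $\Phi_t$ of diffeomorphisms of $U'$, defined for all $t$.

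Since $W_{\mathbb R}$ is parallel along $K$-leaves, the divergence of $Y$ along a $K$-leaf is also $\lambda$. Hence $\Phi_t^*\mu=e^{t\lambda}\mu$, and
$$\int_{U'}e^{t\lambda}\mu=\int_{U'}\mu<\infty.$$
This forces $\lambda=0$.

The nonnegative constants $\Delta f_j$ have sum $\lambda$, so they all vanish. By Lemma 3, each $f_j$ is constant. The frame was arbitrary, so $G$ is constant along $W$-leaves, and $C=0$.

By (6) and (A2), this proves the first assertion of the proposition. It also shows that
$$\Theta(X,\cdot)=0\qquad(X\in W\oplus\bar W).\tag{7}$$
In particular, $dz$ and $K$ are parallel along $W$-leaves, and $h$ is constant on each of them.

**Step 4. The curvature preserves $W$.**

By (3) and (A1), $R$ and $R^D$ agree on $V$ modulo $W$. The distribution $K\oplus\bar V$ is involutive, so (A2) gives
$$R(u,\bar w)x\in W\qquad(u\in K,\ w\in V).\tag{8}$$
Also, $D^{0,1}$ preserves both $W$ and $K$, and $D$ maps sections of $W$ into $K$. The definition of $R^D$ then gives
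$$R(u,\bar w)x\in K\qquad(u,w\in V).\tag{9}$$

Consider the second fundamental form of the $K$-leaves,
$$\mathrm{II}(u,v)=\nabla_uv\bmod K\qquad(u,v\in K).$$
It is a smooth tensor on $U$, and $dz(\mathrm{II}(u,v))=-\Theta(u,v)$. By (7), on a $W$-leaf $L$ it is a section of $\mathrm{Sym}^2(K/W)^*\otimes E$. This bundle is unitary flat on $L$. For $E$ this follows from Step 3. For $K/W$ it follows from $R(x,\bar y)u=R(u,\bar y)x\in W$.

Let $X$ be a section of $W\oplus\bar W$ and let $u,v\in K$. By (7) and (A2),
$$(\nabla_u\Theta)(X,v)=-\Theta(\nabla_uX,v)=0.$$
The Ricci identity therefore gives
$$(\nabla_X\Theta)(u,v)=-dz\big(R(X,u)v\big).\tag{10}$$
The right side vanishes for $X\in W$. So, in a parallel unitary frame on $\tilde L$, the components of $\mathrm{II}$ are antiholomorphic functions.

These functions are bounded, because $h$ is constant on $L$ and so $L$ lies in a compact subset of $U$ by (4). By Yau's theorem they are constant. Taking $X=\bar x$ in (10), we obtain
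$$R(u,\bar x)v\in K\qquad(u,v\in K).\tag{11}$$

Finally, let $p\in V$ be Hermitian-orthogonal to $K$. The expression $\langle R(p,\bar u)x,\bar v\rangle$ is symmetric in $u,v\in V$. By (9), it vanishes if $u$ or $v$ is orthogonal to $K$. If $u,v\in K$, its conjugate is $\langle R(u,\bar x)v,\bar p\rangle$, which vanishes by (11). Hence $R(p,\bar u)x=0$ for all $u\in V$. Together with (8), this shows that $R$, and therefore $R^D$, preserves $W$. ∎

## 5. Proof of Theorem A

The "if" direction was noted in §1. If $M$ is Kähler, take $F$ to be a point. Otherwise we proceed as follows.

**An admissible bundle exists.** Put $W=\sum_\alpha\operatorname{im}\sigma_\alpha$, which does not depend on the choice of $z$. By (a), the maps $\sigma_\alpha$ are holomorphic and parallel along $K$-leaves. So $W$ has maximal rank outside a proper analytic subset of $U$, and this subset is a union of $K$-leaves. On its complement, (A1) holds by (2) and (A2) holds by (a).

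For (A3), let $e_i$ be a unitary basis of $W$. It suffices to take $x=\sigma_\alpha\bar v$. For $y\in W$, the operator $R(e_i,\bar y)$ commutes with the leafwise parallel map $\sigma_\alpha$, and both are skew. Hence
$$\sum_i\langle R(x,\bar y)e_i,\bar e_i\rangle=\sum_i\langle R(e_i,\bar y)\sigma_\alpha\bar v,\bar e_i\rangle=\sum_i\langle\bar v,R(e_i,\bar y)\sigma_\alpha\bar e_i\rangle .$$
The last sum is zero, because $\sigma_\alpha\bar e_i=\sum_js_{ij}e_j$ with $s_{ij}$ skew, while $R(e_i,\bar y)e_j$ is symmetric in $i,j$.

**An admissible bundle that is not $D$-parallel can be enlarged.** Let $W$ be admissible on $U'$. Let $\psi$ be its second fundamental form in $(V,D)$, a one-form with values in $\mathrm{Hom}(W,V/W)$. By (A2), $\psi=\sum\psi_\alpha dz^\alpha$.

The Codazzi equation identifies the covariant exterior derivative of $\psi$ with the $\mathrm{Hom}(W,V/W)$-block of $R^D$. This block vanishes by Proposition 2. So by (a), the maps $\psi_\alpha$ are holomorphic and parallel along $K$-leaves.

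Let $W^+\subset V$ be the preimage of $\sum\operatorname{im}\psi_\alpha$. It is a subbundle outside a proper analytic subset of $U'$, which is again a union of $K$-leaves. It satisfies (A2) by construction and (A1) by Proposition 2.

To check (A3), write $W^+=W\oplus W'$ orthogonally. Both summands are parallel along $K$-leaves. For $x\in W$, $x'\in W'$ and $v\in K$,
$$R(x',\bar v)x=R(x,\bar v)x'\in W\cap W'=0.$$
The maps $\psi_\alpha:W\to W'$ commute with $R(x',\bar v)$, and their images span $W'$. So $R(x',\bar v)$ vanishes on $W'$ as well. Thus the $W^+$-leaves are locally products of $W$-leaves with flat spaces, and they are Ricci-flat.

**A parallel distribution on $M$.** The rank increases at each enlargement. After finitely many steps we reach an admissible $D$-parallel bundle $W$. By (A1), $W_{\mathbb R}$ is then $\nabla$-parallel. Its domain is obtained from $M$ by removing a proper analytic subset finitely many times.

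The orthogonal projection $\Pi$ onto $W_{\mathbb R}$ extends across each of these subsets in turn. Indeed, in local coordinates $\Pi$ is bounded and satisfies $\partial_i\Pi=[\Pi,\Gamma_i]$, where the connection matrices $\Gamma_i$ are smooth. A proper analytic subset has zero $(2n-1)$-dimensional Hausdorff measure, so almost every line parallel to a coordinate axis misses it. The equation therefore holds across the subset in the sense of distributions. Hence $\Pi$ is Lipschitz, and then smooth.

We obtain a parallel distribution on $M$, and de Rham's theorem gives $\tilde M=B\times F$ with $TF=W_{\mathbb R}$. By continuity, the following hold everywhere:

- $J$ preserves $TF$ and $TB$, and $F$ is Ricci-flat;
- every $\nabla_XJ$ has image in $TF$;
- $\nabla_XJ=0$ for $X\in TF$.

The second property says that $J|_{TB}$ is parallel, so it comes from a Kähler structure $J_B$ on $B$. The third says that $J|_{TF}$ is given by a map $\phi:B\to\mathcal Z(F)$. This map is holomorphic because $J$ is integrable.

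**The factors of $F$.** Parallel endomorphisms of $TF$ preserve the flat factor and each non-flat irreducible de Rham factor $F_i$. By Schur's lemma, the algebra of parallel endomorphisms of $TF_i$ is $\mathbb C$ or $\mathbb H$, since it contains a complex structure.

In the first case $\mathcal Z(F_i)$ consists of two points. The corresponding component of $\phi$ is constant, and we move $F_i$ into $B$. In the second case $F_i$ is hyperkähler and $\mathcal Z(F_i)=\mathbb{CP}^1$.

A finite-index subgroup of the deck group preserves each de Rham factor of $\tilde M$. So the isometry group of $F_i$ acts cocompactly. If $F_i$ were noncompact, it would contain a line. By the Cheeger–Gromoll theorem [CG] it would then split off a factor $\mathbb R$, contradicting irreducibility. Hence $F_i$ is compact. ∎

## 6. Flat manifolds and space forms

*Proof of Theorem B.* Theorem A gives an orthogonal splitting $\mathbb R^{2n}=B\oplus F$ and a holomorphic map $\phi:B\to\mathcal Z(F)$ with $J=J_B\oplus\phi$. The vectors $v\in B$ with $\partial_v\phi\equiv0$ form a complex subspace. After moving this subspace into $F$, we may assume that it is zero.

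The group of periods of $\phi$ is now a closed subgroup of $B$ containing no line, so it is discrete. It contains $\mathrm{pr}_B(\Lambda)$, which spans $B$. Thus $\mathrm{pr}_B(\Lambda)$ is a lattice. Counting ranks shows that $\Lambda\cap F$ spans $F$. The map $\phi$ descends to $A$.

Let $\Omega$ be an integral Kähler form on the projective manifold $\mathcal Z(F)$. Average $\phi^*\Omega$ over the translations of $A$. The result is cohomologous to $\phi^*\Omega$. It is positive definite, because a null vector $v$ would satisfy $\partial_v\phi\equiv0$. So $\phi^*[\Omega]$ is an integral Kähler class. Hence $A$ is projective, and $\phi$ has no positive-dimensional fibre.

Conversely, any such data define a $\Lambda$-invariant orthogonal complex structure. Since $\phi$ is finite, $F=\{v:\partial_vJ\equiv0\}$. So $J$ determines the data, and $J$ is constant exactly when $B=0$. ∎

*Proof of Theorem C.* By polarization and the first Bianchi identity, all components of $R$ with two arguments in $V$ and two in $\bar V$ vanish. So Lemma 1 and (1) apply. The components with four arguments in $\bar V$ also vanish, since $d^D\sigma$ has no $(0,2)$-part. It remains to prove $N=0$.

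By (1) and $\eta=0$, the tensor $N_m^{abm}=S_m^{ar}S_r^{bm}$ is symmetric in $a,b$. The first Bianchi identity then gives
$$N_m^{mab}=-N_m^{abm}+N_m^{bam}=0.\tag{12}$$
By pair symmetry, (12) and the hypothesis say that the $\mathrm{End}(V)$-block of $R$ is trace-free. Hence $\operatorname{tr}(\sigma\wedge\bar\sigma)=-\operatorname{tr}R^D$ is closed. The $(1,2)$-part of its differential gives
$$N_p^{mab}\overline{S_r^{ab}}=N_p^{rab}\overline{S_m^{ab}}.$$
Contracting with $\overline{S_p^{mr}}$ yields $(N,Q)=0$. By Lemma 1, $Q=0$.

Next apply the second Bianchi identity to $(e_m,\bar e_m,e_p)$, with last arguments $\bar e_a,\bar e_b$, and sum over $m$. Using $\nabla=D+\sigma+\bar\sigma$, the hypothesis, $\eta=0$ and (12), its three terms are
$$D_mN_p^{mab},\qquad-\overline{S_m^{pr}}\,N_m^{rab},\qquad0.$$
Thus $D_mN_p^{mab}=\overline{S_m^{pr}}N_m^{rab}$. For $Y^m=N_p^{mab}\overline{S_p^{ab}}$ we obtain
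$$\operatorname{div}Y=-(N,Q)+(N,N-Q)=|N|^2.$$
Integration gives $N=0$. ∎

*Proof of Corollary D.* Let $H,H^c,H^s$ be the Levi-Civita, Chern and Bismut holomorphic sectional curvatures. For a unit vector $v\in V$, [CZ, Lemma 2] gives
$$H^c(v)=H(v)+2|\sigma_v\bar v|^2,\qquad H^s(v)=H(v)-2|\sigma_v\bar v|^2.$$
On $\tilde M=B\times_\phi F$ we have $\sigma_v\bar v=\sigma_{v_B}\bar v_F$. So the three curvatures agree on vectors tangent to one factor.

Suppose one of them equals a function $f$ on $M$. Each fibre $\{b\}\times F$ is a Ricci-flat Kähler manifold of positive dimension, so averaging over its directions gives $f=0$. Then $B$ and the fibres are Kähler with zero holomorphic sectional curvature, so $M$ is flat.

In the Chern and Bismut cases we also get $\sigma_{v_B}\bar v_F=0$ for all $v$. This means $\sigma=0$, contrary to the assumption that $M$ is not Kähler. ∎

## References

[ADM] V. Apostolov, J. Davidov, O. Muškarov, *Compact self-dual Hermitian surfaces*, Trans. Amer. Math. Soc. 348 (1996).

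[AOUV] D. Angella, A. Otal, L. Ugarte, R. Villacampa, *On Gauduchon connections with Kähler-like curvature*, Comm. Anal. Geom. 30 (2022).

[Bo] W. Boothby, *Hermitian manifolds with zero curvature*, Michigan Math. J. 5 (1958).

[BPT] G. Barbaro, F. Pediconi, N. Tardini, *Pluriclosed manifolds with parallel Bismut torsion*, J. Reine Angew. Math. (2024).

[BSV] L. Borisov, S. Salamon, J. Viaclovsky, *Twistor geometry and warped product orthogonal complex structures*, Duke Math. J. 156 (2011).

[CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).

[CZ] S. Chen, F. Zheng, *On Strominger space forms*, arXiv preprint, November 2021.

[F] D. Ferus, *Totally geodesic foliations*, Math. Ann. 188 (1970).

[G] A. Gray, *Curvature identities for Hermitian and almost Hermitian manifolds*, Tôhoku Math. J. 28 (1976).

[KYZ] G. Khan, B. Yang, F. Zheng, *The set of all orthogonal complex structures on the flat 6-tori*, Adv. Math. 319 (2017).

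[LR] W. Lin, Y. Ren, *Torsion algebras of Hermitian manifolds and rigidity*, arXiv:2608.29916.

[LS] R. Lafuente, J. Stanfield, *Hermitian manifolds with flat Gauduchon connections*, arXiv preprint, 2022.

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[QT1] X. Qin, Y. Tian, *Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples*, arXiv:2609.25762.

[QT2] X. Qin, Y. Tian, *Hyperbolicity, canonical ampleness, and compact complex spaces of general type*, arXiv:2611.41453.

[WYZ] Q. Wang, B. Yang, F. Zheng, *On Bismut flat manifolds*, Trans. Amer. Math. Soc. 373 (2020).

[Y] S.-T. Yau, *Harmonic functions on complete Riemannian manifolds*, Comm. Pure Appl. Math. 28 (1975).

[YZ] B. Yang, F. Zheng, *On curvature tensors of Hermitian manifolds*, Comm. Anal. Geom. 26 (2018).

[ZZ] Q. Zhao, F. Zheng, *Complex nilmanifolds and Kähler-like connections*, J. Geom. Phys. 146 (2019).
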